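\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{exa}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\GW}{\mathrm{GW}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

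\begin{document}
\title{The quadratic Euler characteristic of a smooth projective variety is a derived invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that derived equivalent smooth projective varieties over a field of characteristic not $2$ have the same quadratic Euler characteristic, even if the derived categories are twisted by Brauer classes. In even dimension, we also determine the difference of the two Euler characteristics when the categories only agree up to exceptional objects. As an example, we express the quadratic Euler characteristic of a cubic fourfold through that of an associated K3 surface.
\end{abstract}

\phantomsection
\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

Let $X$ be a smooth projective variety over a field $k$ of characteristic not $2$. Motivic homotopy theory assigns to $X$ a virtual quadratic form $\chi(X/k)$ in the Grothendieck--Witt ring $\GW(k)$, its \emph{quadratic Euler characteristic}. The rank of this form is the usual Euler characteristic, and for $k=\R$ its signature is the Euler characteristic of $X(\R)$. Levine and Raksit \cite{LR} showed that, up to hyperbolic forms, $\chi(X/k)$ vanishes in odd dimension and is given in dimension $2m$ by
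$$B_X: H^m(X,\Omega_X^m)\times H^m(X,\Omega_X^m)\to k,\qquad (x,y)\mapsto \Tr(x\cup y).$$

A basic problem about the derived category $D^b(X)$ is to decide which cohomological invariants of $X$ it determines. It determines the rank of $\chi(X/k)$, because this is the Euler characteristic of Hochschild homology. For the form itself, there are three difficulties.
\begin{itemize}
\item It is not additive for semiorthogonal decompositions. The category $D^b(\PP^1)$ is generated by two exceptional objects, while $\chi(\PP^1/k)=\langle1\rangle+\langle-1\rangle$.
\item Derived equivalences preserve neither the cup product nor the individual groups $H^q(X,\Omega^p_X)$. In positive characteristic they can even change Hodge numbers \cite{AB}.
\item In small characteristic there is no Todd class, and the spectral sequence from Hodge cohomology to Hochschild homology need not degenerate \cite{ABM}.
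\end{itemize}
In characteristic zero, Arcila-Maya, Bethea, Opie, Wickelgren and Zakharevich \cite{ABOWZ} represented $\chi(X/k)$ by a symmetric form on the Hochschild complex. Their form is built from the multiplication of that complex. It therefore uses the tensor product of $D^b(X)$, which an equivalence need not respect.

In this paper we recover $\chi(X/k)$ from the category alone. For $\alpha\in\Br(X)$, let $\HH_*(X,\alpha)$ be the Hochschild homology of the category of $\alpha$-twisted perfect complexes. The space $\HH_0(X,\alpha)$ carries the Mukai pairing $M$, which is in general not symmetric. We set $Q_{X,\alpha}(x,y)=\frac12(M(x,y)+M(y,x))$.

\begin{introtheorem}[See Theorem \ref{thm formula}]
Suppose that $\dim X=2m$. Then $Q_{X,\alpha}$ is nondegenerate, and
$$\chi(X/k)=\langle-1\rangle^m\,Q_{X,\alpha}+\Big(\sum_{i>0}(-1)^i\dim \HH_i(X,\alpha)\Big)\cdot\big(\langle1\rangle+\langle-1\rangle\big).$$
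\end{introtheorem}

This settles the question of derived invariance, with no restriction on the dimension, on the odd characteristic or on the order of the Brauer classes.

\begin{introtheorem}[See Theorem \ref{thm invariance} and Corollary \ref{cor real}]\label{intro invariance}
Let $X$ and $Y$ be smooth projective varieties over $k$. If there is a $k$-linear exact equivalence $D^b(X,\alpha)\simeq D^b(Y,\beta)$, then
$$\chi(X/k)=\chi(Y/k)\in\GW(k).$$
In particular, if $k=\R$, then $X(\R)$ and $Y(\R)$ have the same Euler characteristic.
\end{introtheorem}

In practice, two varieties often share only one component of their derived categories, and the complements are generated by exceptional objects. We show that in this situation the failure of additivity involves only the forms $\langle1\rangle$ and $\langle-1\rangle$.

\begin{introtheorem}[See Theorem \ref{thm exceptional}]
Suppose that $\dim X=2m$ and $\dim Y=2m'$, and that there are semiorthogonal decompositions
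$$D^b(X,\alpha)=\langle\cA,E_1,\dots,E_a\rangle,\qquad D^b(Y,\beta)=\langle\cA',E'_1,\dots,E'_b\rangle,$$
where the $E_i$ and $E'_j$ are exceptional and $\cA$ and $\cA'$ are quasi-equivalent as dg categories. Then
$$\langle-1\rangle^{m}\chi(X/k)-\langle-1\rangle^{m'}\chi(Y/k)=u\langle1\rangle+v\langle-1\rangle$$
for explicit integers $u,v$ with $u+v=a-b$.
\end{introtheorem}

For instance, if the Kuznetsov component of a cubic fourfold $X$ is the twisted derived category of a K3 surface $Y$, then $\chi(X/k)=\langle-1\rangle\chi(Y/k)+3\langle1\rangle$. See Proposition \ref{prop cubic}.

Apart from \cite{ABOWZ}, the closest earlier work concerns complex varieties. The topological signature was recently shown to be a derived invariant; see \cite{Abuaf,Konovalov}, and the introduction of \cite{Abuaf2} for the history. In particular, Abuaf \cite{Abuaf} obtains derived invariants as signatures of Hermitian forms on Hochschild homology, so the idea of extracting a self-adjoint form from the Mukai pairing is already present there. Those invariants depend only on the complex variety, whereas $\chi(X/k)$ depends on the $k$-structure. We take the Mukai pairing from \cite{Caldararu,Shklyarov}. The technique of following a Witt class through a spectral sequence comes from \cite{BW,ABOWZ}. As in \cite{LPS,Viergever}, we identify a trace map by evaluating it on a power of a first Chern class.

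There is a parallel question for birational Calabi--Yau varieties, which arises in the work of Pajwani and P\'al \cite{PP}. Theorem \ref{intro invariance} answers it whenever the two varieties are derived equivalent over $k$. We do not prove the birational statement in general.

\subsection*{Structure}
Section \ref{section qec} collects the facts about quadratic forms and quadratic Euler characteristics that we use, and Section \ref{section setup} does the same for Hochschild homology. In Section \ref{section comparing} we relate the Mukai pairing to $B_X$. Derived invariance is deduced in Section \ref{section invariance}. We treat exceptional objects in Section \ref{section exceptional} and cubic fourfolds in Section \ref{section cubic}.

\subsection*{Notation}
The field $k$ has characteristic not $2$ and need not be perfect. A \emph{variety} is a connected smooth projective $k$-scheme. Categories, functors, differential forms and Hochschild homology are all taken over $k$.

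\tableofcontents

\section{Quadratic forms and quadratic Euler characteristics}\label{section qec}

\subsection{Witt classes}

\begin{nota}
We write $H=\langle1\rangle+\langle-1\rangle$ and $\W(k)=\GW(k)/\Z H$. An element of $\GW(k)$ is determined by its rank and its image in $\W(k)$. If $U$ is a finite dimensional vector space with a symmetric bilinear form, possibly degenerate, then $[U]\in\W(k)$ is the class of the quotient of $U$ by its radical.
\end{nota}

\begin{lem}\label{lem witt}
Let $V$ be a finite dimensional nondegenerate symmetric bilinear space and let $U\subset V$ be a subspace. Then $[V]=[U]+[U^\perp]$. In particular, if $U\subset U^\perp$, then $[V]=[U^\perp/U]$.
\end{lem}
\begin{proof}
The space $R=U\cap U^\perp$ is the radical of both $U$ and $U^\perp$, and $R^\perp=U+U^\perp$. As $R$ is totally isotropic, $V$ is the orthogonal sum of $\dim R$ hyperbolic planes and $R^\perp/R=U/R\perp U^\perp/R$.
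\end{proof}

Let $L$ be a free $\Z[\frac12]$-module of finite rank with a symmetric $\Z[\frac12]$-valued form of nonzero determinant, and let $L^\#\subset L_\Q$ be the dual lattice. The \emph{discriminant form} of $L$ is the induced $\Q/\Z[\frac12]$-valued form on $L^\#/L$.

\begin{lem}\label{lem residues}
Suppose that two such lattices $L$ and $L'$ have isomorphic discriminant forms and the same determinant in $\Q^*/\Q^{*2}$. Then $[L_\Q]-[L'_\Q]=\delta\langle1\rangle$ in $\W(\Q)$, where $\delta$ is the difference of their signatures.
\end{lem}
\begin{proof}
We use the exact sequence of residue maps
$$0\to\Z\langle1\rangle\to\W(\Q)\xrightarrow{(\partial_p)}\bigoplus_p\W(\mathbb{F}_p),$$
see \cite[Chapter 5]{Scharlau}. For odd $p$, the residue $\partial_p[L_\Q]$ is the Witt class of the $p$-primary part of the discriminant form. The residue $\partial_2[L_\Q]\in\Z/2$ is the parity of the $2$-adic valuation of the determinant. So all residues of the difference vanish, and the difference is a multiple of $\langle1\rangle$. Taking signatures identifies the multiple.
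\end{proof}

\subsection{The motivic Gauss--Bonnet formula}

\begin{defn}
The \emph{quadratic Euler characteristic} $\chi(X/k)$ of a variety $X$ is the trace of the identity of $\Sigma^\infty_TX_+$ in the stable motivic homotopy category of $k$. It lies in the endomorphism ring of the unit, which is $\GW(k)$ by Morel's theorem. See \cite{Levine}, and \cite[Theorem 10.12]{BH} for imperfect fields.
\end{defn}

For $n=\dim X$, let $\Tr:H^n(X,\Omega^n_X)\to k$ be the trace map of Serre duality. It sends the class of a rational point to $1$, and it sends $c_1(L)^n$ to the intersection number $(L^n)$ for each line bundle $L$.

\begin{theorem}[\cite{LR}, Theorem 1.3 and Corollary 8.7]\label{thm GB}
The rank of $\chi(X/k)$ is $\sum_{p,q}(-1)^{p+q}\dim H^q(X,\Omega^p_X)$. Its image in $\W(k)$ is zero if $n$ is odd, and is $[B_X]$ if $n$ is even.
\end{theorem}

\begin{rem}
It is enough to know this theorem for perfect fields. Both sides commute with field extensions, and $\GW(k)$ injects into the Grothendieck--Witt ring of the perfect closure, by Springer's theorem on extensions of odd degree.
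\end{rem}

\section{Setup, Hochschild homology and the Mukai pairing}\label{section setup}

\subsection{Hochschild homology of dg categories}

For a small dg category $\cA$, let $\HH(\cA)$ be its Hochschild complex, with homology groups $\HH_i(\cA)$. We use the following standard properties, see \cite{Keller1,Shklyarov}.
\begin{itemize}
\item $\HH$ is functorial and Morita invariant, and quasi-isomorphic functors induce the same map on homology. It commutes with tensor products and field extensions. It takes semiorthogonal decompositions to direct sums and localization sequences to exact triangles.
\item There is a natural homomorphism $\ch:K_0(\cA)\to\HH_0(\cA)$, which sends an object to the class of its identity. For $\cA=\Perf(k)$ it is the Euler characteristic, viewed in $\HH_0(\Perf(k))=k$.
\item Reversing the order of the factors gives a natural isomorphism of complexes $r:\HH(\cA)\to\HH(\cA^{op})$, which sends $\ch(E)$ to $\ch(E)$. For an ordinary algebra it is
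\begin{equation}\label{eq reversal}
r(a_0\otimes a_1\otimes\dots\otimes a_p)=(-1)^{p(p+1)/2}\,a_0\otimes a_p\otimes\dots\otimes a_1.
\end{equation}
\end{itemize}

\begin{defn}
Suppose that $\cA$ is proper, so that there is a functor $\hom:\cA^{op}\otimes\cA\to\Perf(k)$. The \emph{Mukai pairing} on $\HH_0(\cA)$ and its \emph{symmetrization} are
$$M(x,y)=\HH(\hom)(r(x)\otimes y),\qquad Q(x,y)=\tfrac12\big(M(x,y)+M(y,x)\big).$$
The \emph{Euler form} on $K_0(\cA)$ is $e(E,F)=\sum_i(-1)^i\dim H^i\hom(E,F)$.
\end{defn}

By naturality, $M$ and $Q$ are preserved by quasi-fully faithful functors, and in particular by quasi-equivalences.

\begin{lem}\label{lem mukai}
Let $E$ and $F$ be objects of $\cA$ and let $y\in\HH_0(\cA)$.
\begin{enumerate}
\item We have $M(\ch E,y)=\HH(\hom(E,-))(y)$. In particular, $M(\ch E,\ch F)$ is the image of $e(E,F)$ in $k$.
\item If $\hom(-,F)\simeq\hom(E,-)^*$, then $M(y,\ch F)=M(\ch E,y)$.
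\end{enumerate}
\end{lem}
\begin{proof}
The class $r(\ch E)\otimes y$ is the image of $y$ under the functor $\cA\to\cA^{op}\otimes\cA$ which sends $G$ to $(E,G)$. This gives (1). In the same way, $M(y,\ch F)=\HH(\hom(-,F))(r(y))$.

For (2), put $\Phi=\hom(E,-)$ and let $D:\Perf(k)^{op}\to\Perf(k)$ be the duality functor. Then $\hom(-,F)\simeq D\circ\Phi^{op}$, and the naturality of $r$ gives
$$M(y,\ch F)=\HH(D)\big(\HH(\Phi^{op})(r(y))\big)=(\HH(D)\circ r)\big(\HH(\Phi)(y)\big).$$
The endomorphism $\HH(D)\circ r$ of $k$ fixes $\ch(k)=1$, so it is the identity.
\end{proof}

\subsection{The Hochschild sheaf of a twisted variety}

\begin{nota}
Let $X$ be a variety of dimension $n$ and let $A$ be an Azumaya algebra on $X$ with class $\alpha\in\Br(X)$. For $U$ \'etale over $X$, let $\Perf(U,\alpha)$ be the dg category of perfect complexes of $A|_U$-modules. The homotopy category of $\Perf(X,\alpha)$ is $D^b(X,\alpha)$, and its Serre functor is $S=(-)\otimes\omega_X[n]$. We write $\HH_i(X,\alpha)$ for the Hochschild homology of $\Perf(X,\alpha)$ and $Q_{X,\alpha}$ for the form $Q$ on $\HH_0(X,\alpha)$. We omit $\alpha$ when $A=\cO_X$.
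\end{nota}

\begin{constr}\label{constr sheaf}
Consider the presheaf
$$\cH_\alpha:U\mapsto\HH(\Perf(U,\alpha))$$
with values in the derived $\infty$-category of $k$. It is a Zariski sheaf. For $A=\cO_X$ this follows from Thomason's localization theorem, see \cite{TT,Keller2}. The same argument applies to any $A$: if a perfect complex $K$ generates the complexes of $\cO_U$-modules supported on a closed subset, then $A\otimes K$ generates the complexes of $A$-modules supported there. Hence $\HH(\Perf(X,\alpha))=R\Gamma(X,\cH_\alpha)$.

For an affine $U=\mathrm{Spec}(R)$ there are isomorphisms
$$\HH_p(A(U))\cong\HH_p(R)\cong\Omega^p_R.$$
The first is due to Corti\~nas and Weibel \cite{CW}. It is compatible with \'etale base change, and for matrix algebras it is the Morita isomorphism. The second is the Hochschild--Kostant--Rosenberg isomorphism. In every characteristic, its inverse is given by antisymmetrization and takes the wedge product to the shuffle product \cite[Theorem 3.4.4]{Loday}. Thus the $p$-th homology sheaf of $\cH_\alpha$ is $\Omega^p_X$.
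\end{constr}

\begin{constr}\label{constr ss}
The truncations $\tau_{\geq p}\cH_\alpha$ form a finite filtration with graded pieces $\Omega_X^p[p]$. It gives a spectral sequence
$$E_2^{p,q}(\alpha)=H^q(X,\Omega^p_X)\Longrightarrow\HH_{p-q}(X,\alpha),\qquad d_s:E_s^{p,q}(\alpha)\to E_s^{p+s-1,\,q+s}(\alpha).$$
Write $F^p$ for the induced decreasing filtration of $\HH_0(X,\alpha)$. We have $F^p/F^{p+1}=E_\infty^{p,p}(\alpha)$ and $F^{n+1}=0$. Euler characteristics do not change from page to page, so Theorem \ref{thm GB} gives
\begin{equation}\label{eq rank}
\mathrm{rank}\,\chi(X/k)=\sum_i(-1)^i\dim\HH_i(X,\alpha).
\end{equation}
\end{constr}

\section{Comparing the Mukai pairing with the cup product}\label{section comparing}

The goal of this section is the following statement. We do not assume that the spectral sequence degenerates.

\begin{prop}\label{prop main}
Suppose that $n=2m$. Then $M$ and $Q_{X,\alpha}$ are nondegenerate on $\HH_0(X,\alpha)$, and
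$$[Q_{X,\alpha}]=\langle-1\rangle^m[B_X]\in\W(k).$$
Moreover, $\dim\HH_i(X,\alpha)=\dim\HH_{-i}(X,\alpha)$ for all $i$.
\end{prop}

We will factor $M$ into a pairing of sheaves and an integral, and compute the leading term of each.

\subsection{The local pairing}

\begin{constr}
The tensor product and the sheaf of $A$-linear homomorphisms give functors
$$\Perf(U)\otimes\Perf(U)\to\Perf(U),\qquad \Perf(U,\alpha)^{op}\otimes\Perf(U,\alpha)\to\Perf(U),$$
which are compatible with \'etale pullback. Applying $\HH$, and composing with $r\otimes1$ in the second case, we obtain pairings
$$\cH\otimes\cH\to\cH,\qquad \mu:\cH_\alpha\otimes\cH_\alpha\to\cH.$$
The first makes $\cH$ a sheaf of commutative algebras, and $\ch:K_0(X)\to\HH_0(X)$ is a ring homomorphism. Let $\int_X:\HH_0(X)\to k$ be the map induced by $R\Gamma:\Perf(X)\to\Perf(k)$. Since $\hom=R\Gamma\circ R\mathcal{H}om_A$, we have
\begin{equation}\label{eq factor}
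M(x,y)=\int_X\mu(x,y).
\end{equation}
\end{constr}

\begin{lem}\label{lem local}
On homology sheaves, the product of $\cH$ induces the wedge product, and $\mu$ induces
$$\Omega^p_X\times\Omega^{p'}_X\to\Omega_X^{p+p'},\qquad(\eta,\eta')\mapsto(-1)^p\,\eta\wedge\eta'.$$
\end{lem}
\begin{proof}
Equality of differential forms can be checked on an \'etale cover. So we may work over an affine $\mathrm{Spec}(R)$ on which $A$ is a matrix algebra. Morita equivalence preserves sheaves of homomorphisms, so we may assume that $A=R$.

The inclusion of the full subcategory on the object $R$ into $\Perf(R)$ is a Morita equivalence. On this subcategory, both functors restrict to the multiplication $R\otimes R\to R$. Hence the product of $\cH$ is the shuffle product, and $\mu$ is the shuffle product composed with $r\otimes1$. The permutation reversing $p$ letters has sign $(-1)^{p(p-1)/2}$. By \eqref{eq reversal}, $r$ therefore multiplies an antisymmetrized chain of degree $p$ by
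$$(-1)^{p(p+1)/2+p(p-1)/2}=(-1)^p.\qedhere$$
\end{proof}

\begin{rem}\label{rem multiplicative}
A pairing of sheaves of complexes maps $\tau_{\geq p}\otimes\tau_{\geq p'}$ to $\tau_{\geq p+p'}$, and so induces a pairing of the associated spectral sequences; see for example \cite{Dugger}. This pairing satisfies the Leibniz rule on every page. On $E_2$ it is determined by the pairing of homology sheaves, and on $E_\infty$ it is the associated graded of the pairing on the abutments.

We write $x*y$ for the product on $E_2$ coming from the product of $\cH$. It is associative, and graded commutative for the degree $p-q$. It agrees with $x\cup y$ up to a sign which depends only on the bidegrees. By Lemma \ref{lem local}, the pairing induced by $\mu$ is $(-1)^p\,x*y$ for $x\in E_2^{p,q}(\alpha)$.
\end{rem}

\subsection{Computing the integral in top degree}

\begin{nota}
In the untwisted spectral sequence, no nonzero differential leaves $E_s^{n,n}$. So we can define
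$$t_X:H^n(X,\Omega^n_X)=E_2^{n,n}\twoheadrightarrow E_\infty^{n,n}=F^n\HH_0(X)\xrightarrow{\int_X}k.$$
For $n=2m$, let $\epsilon=\pm1$ be the sign such that $x*y=\epsilon\,x\cup y$ for classes $x$ and $y$ of bidegree $(m,m)$.
\end{nota}

\begin{lem}\label{lem trace}
There is a $\gamma\in k^*$ such that $t_X=\epsilon\gamma^{-n}\Tr$ for all varieties $X$ of dimension $n=2m$. In particular, the form $t_X(x*y)$ on $H^m(X,\Omega_X^m)$ is isometric to $B_X$.
\end{lem}
\begin{proof}
Let $L$ be a line bundle on any variety. As $L$ is locally trivial, $\ch(L)-1$ lies in $F^1$. No nonzero differential enters $E_s^{1,1}$, so this element has a class
$$c(L)\in E_\infty^{1,1}\subset H^1(X,\Omega^1_X).$$
The class $c(L)$ commutes with pullbacks. It is additive in $L$, because $(\ch(L)-1)(\ch(L')-1)\in F^2$.

On $\PP^N$ we have $c(\cO(1))=\gamma\,c_1(\cO(1))$ for some $\gamma\in k$, and restricting to a line shows that $\gamma$ does not depend on $N$. Every line bundle is a difference of two very ample ones, so $c(L)=\gamma\,c_1(L)$ in general. It follows that $(\ch(L)-1)^n\in F^n$ is the image of $\gamma^nc_1(L)^{*n}$. Integrating gives
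\begin{equation}\label{eq snapper}
\gamma^n\,t_X\big(c_1(L)^{*n}\big)=\sum_{i=0}^n(-1)^{n-i}\binom ni e(\cO_X,L^{\otimes i})=(L^n)=\Tr\big(c_1(L)^n\big).
\end{equation}
Taking $L=\cO(1)$ on $\PP^1$ shows that $\gamma\neq0$.

Now let $n=2m$. We have $c_1(L)^{*m}=\pm c_1(L)^m$, and squaring gives $c_1(L)^{*n}=\epsilon\,c_1(L)^n$. So \eqref{eq snapper} says that $t_X$ and $\epsilon\gamma^{-n}\Tr$ agree on $c_1(L)^n$. In positive characteristic these classes may all vanish, so one more step is needed.

Both maps commute with field extensions and are sums over connected components. We may therefore assume that $k$ is algebraically closed. The case $n=0$ is then clear. For $n\geq2$, let $\pi:\tilde X\to X$ be the blow-up of a closed point, with exceptional divisor $Z$. Since $(Z^n)=-1$, the class $c_1(\cO(Z))^n$ spans the line $H^n(\tilde X,\Omega^n_{\tilde X})$. Thus the statement holds for $\tilde X$.

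As $R\pi_*\cO_{\tilde X}=\cO_X$, we have $R\Gamma\circ\pi^*\simeq R\Gamma$, and hence $t_{\tilde X}\circ\pi^*=t_X$. We also have $\Tr\circ\pi^*=\Tr$, as one sees on the class of a point other than the centre of $\pi$. So the statement holds for $X$.

Finally, over the original field we get $t_X(x*y)=\gamma^{-2m}B_X(x,y)$, and $\gamma^{-2m}$ is a square.
\end{proof}

\subsection{Proof of Proposition \ref{prop main}}

\begin{proof}[Proof of Proposition \ref{prop main}]
By its definition, $t_X$ factors through $E_s^{n,n}$ for every $s$ and vanishes on the image of $d_s$. Composing it with the pairing induced by $\mu$, we obtain pairings
$$b_s:E_s^{p,q}(\alpha)\times E_s^{n-p,n-q}(\alpha)\to k,$$
where $b_{s+1}$ is induced by $b_s$. By Remark \ref{rem multiplicative}, we have
\begin{equation}\label{eq b2}
b_2(x,y)=(-1)^p\,t_X(x*y).
\end{equation}
This pairing is perfect, by Lemma \ref{lem trace} and Serre duality.

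For $x\in E_s^{p,q}(\alpha)$ and $y\in E_s^{n-p-s+1,\,n-q-s}(\alpha)$, the Leibniz rule gives
\begin{equation}\label{eq adjoint}
0=t_X\big(d_s\mu(x,y)\big)=b_s(d_sx,y)\pm b_s(x,d_sy).
\end{equation}
So if $b_s$ is perfect, it identifies the complex $E_s(\alpha)$ with its dual, up to the signs of the differentials. Then $b_{s+1}$ is perfect too. By induction, $b_\infty$ is perfect. Summing over $p-q=i$ gives $\dim\HH_i(X,\alpha)=\dim\HH_{-i}(X,\alpha)$.

The product $*$ is commutative on classes with $p=q$. As $n$ is even, $(-1)^p=(-1)^{n-p}$. Therefore \eqref{eq b2} shows that
\begin{equation}\label{eq symmetric}
b_s(x,y)=b_s(y,x)\qquad\text{for }x\in E_s^{p,p}(\alpha),\ y\in E_s^{n-p,n-p}(\alpha)
\end{equation}
when $s=2$, and hence for all $s$.

In particular, $E_s^{m,m}(\alpha)$ is a nondegenerate symmetric space. Let $I$ be the image of the differential entering it. By \eqref{eq adjoint} and the perfectness of $b_s$, the kernel of the differential leaving it is $I^\perp$. So $E_{s+1}^{m,m}(\alpha)=I^\perp/I$, and by Lemma \ref{lem witt} the Witt class of $E_s^{m,m}(\alpha)$ does not depend on $s$. Together with \eqref{eq b2} and Lemma \ref{lem trace}, this gives
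\begin{equation}\label{eq middle}
[E_\infty^{m,m}(\alpha)]=\langle-1\rangle^m[B_X].
\end{equation}

We now pass to $\HH_0(X,\alpha)$. By \eqref{eq factor}, we have $M(F^p,F^{p'})=0$ for $p+p'>n$, and the pairing which $M$ induces on $F^p/F^{p+1}\times F^{n-p}/F^{n-p+1}$ is $b_\infty$. By \eqref{eq symmetric}, both statements also hold for $Q_{X,\alpha}$. In a basis adapted to the filtration, the two Gram matrices are therefore block anti-triangular, with invertible blocks on the antidiagonal. So both forms are nondegenerate, and the orthogonal complement of $F^{m+1}$ for $Q_{X,\alpha}$ is $F^m$. Lemma \ref{lem witt} gives $[Q_{X,\alpha}]=[F^m/F^{m+1}]$, and we conclude by \eqref{eq middle}.
\end{proof}

\section{Derived invariance}\label{section invariance}

\begin{theorem}\label{thm formula}
Let $X$ be a variety of dimension $n$, let $\alpha\in\Br(X)$, and put $h_i=\dim\HH_i(X,\alpha)$. Then
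$$\chi(X/k)=\begin{cases}
\frac12\big(\sum_{i}(-1)^ih_i\big)\cdot H&\text{if $n$ is odd,}\\[2pt]
\langle-1\rangle^m\,Q_{X,\alpha}+\big(\sum_{i>0}(-1)^ih_i\big)\cdot H&\text{if }n=2m.
\end{cases}$$
\end{theorem}
\begin{proof}
The two sides have the same Witt class, by Theorem \ref{thm GB} and Proposition \ref{prop main}. They have the same rank by \eqref{eq rank}, where for even $n$ we use that $h_i=h_{-i}$.
\end{proof}

\begin{exa}
The classes of $\cO,\cO(1),\cO(2)$ form a basis of $\HH_0(\PP^2)$. In this basis, the quadratic form of $Q_{\PP^2}$ is
$$x^2+y^2+z^2+3xy+3yz+6xz.$$
It has determinant $1$ and vanishes at $(1,-2,1)$, so it equals $H+\langle-1\rangle$. The theorem gives the known value $\chi(\PP^2/k)=H+\langle1\rangle$.
\end{exa}

\begin{theorem}\label{thm invariance}
Let $X$ and $Y$ be varieties, with $\alpha\in\Br(X)$ and $\beta\in\Br(Y)$. If there is an exact equivalence $\Phi:D^b(X,\alpha)\to D^b(Y,\beta)$, then $\chi(X/k)=\chi(Y/k)$.
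\end{theorem}
\begin{proof}
We first recall the standard argument that $n=\dim X$ equals $n'=\dim Y$. Let $E$ be a nonzero twisted sheaf supported at a closed point of $X$, so that $S(E)\cong E[n]$. Equivalences commute with Serre functors, so $\Phi(E)\otimes\omega_Y[n']\cong\Phi(E)[n]$. Comparing the highest nonzero cohomology sheaves gives $n=n'$.

The bounded derived category of an abelian category has a unique dg enhancement \cite[Theorem A]{CNS}. Hence $\Perf(X,\alpha)$ and $\Perf(Y,\beta)$ are connected by a chain of quasi-equivalences. This identifies their Hochschild homology groups and gives an isometry $Q_{X,\alpha}\cong Q_{Y,\beta}$. Now apply Theorem \ref{thm formula}.
\end{proof}

\begin{cor}\label{cor real}
If moreover $k=\R$, then $X(\R)$ and $Y(\R)$ have the same topological Euler characteristic.
\end{cor}
\begin{proof}
These numbers are the signatures of $\chi(X/\R)$ and $\chi(Y/\R)$, see \cite[Section 1]{Levine}.
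\end{proof}

\section{Adding exceptional objects}\label{section exceptional}

An object $E$ is \emph{exceptional} if $\hom(E,E)\simeq k$. In a semiorthogonal decomposition $\langle\cA,E_1,\dots,E_a\rangle$, there are no morphisms from right to left. We give $\cA$ the dg structure induced from the ambient category.

\begin{nota}
Let $\Z_k$ be the image of $\Z$ in $k$, so that $\Z_k$ is $\Z$ or $\mathbb{F}_p$. Regard the Euler form as a $\Z_k$-valued form on $K_0(X,\alpha)\otimes\Z_k$. Its left and right kernels agree, since $e(x,y)=e(y,Sx)$. We write $\Lambda_X$ for the quotient by this kernel. We equip $\Lambda_X[\frac12]$ with the symmetric form
$$q(x,y)=\tfrac12\big(e(x,y)+e(y,x)\big).$$
\end{nota}

The $\Z_k$-module $\Lambda_X$ is free of finite rank. Indeed, choose objects $G_1,\dots,G_l$ whose classes span the same subspace of $\HH_0(X,\alpha)$ as the whole image of $\ch$. By Lemma \ref{lem mukai}(1), the map $y\mapsto(e(G_i,y))_i$ embeds $\Lambda_X$ into $\Z_k^l$.

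In this section we prove the following result.

\begin{theorem}\label{thm exceptional}
Let $X$ and $Y$ be varieties of dimensions $2m$ and $2m'$. Suppose that
$$D^b(X,\alpha)=\langle\cA,E_1,\dots,E_a\rangle,\qquad D^b(Y,\beta)=\langle\cA',E'_1,\dots,E'_b\rangle,$$
where the $E_i$ and $E_j'$ are exceptional and $\cA$ is quasi-equivalent to $\cA'$. Put
$$\delta=\begin{cases}\mathrm{sign}(\Lambda_X,q)-\mathrm{sign}(\Lambda_Y,q)&\text{if }\mathrm{char}(k)=0,\\ a-b&\text{if }\mathrm{char}(k)>0.\end{cases}$$
Then
$$\langle-1\rangle^m\chi(X/k)-\langle-1\rangle^{m'}\chi(Y/k)=\frac{a-b+\delta}{2}\langle1\rangle+\frac{a-b-\delta}{2}\langle-1\rangle.$$
\end{theorem}

\subsection{Two lemmas}

We work with the decomposition of $D^b(X,\alpha)$ from the theorem.

\begin{lem}\label{lem lattice}
The form $q$ is nondegenerate on $\Lambda_X\otimes k$. The number $\mathrm{rank}(\Lambda_X)-a$ and the determinant of $q$, modulo squares in the prime field, depend only on $\cA$. In characteristic zero, so does the discriminant form of $(\Lambda_X[\frac12],q)$.
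\end{lem}
\begin{proof}
Let $\Lambda\subset\Lambda_X$ be the image of $K_0(\cA)\otimes\Z_k$. Since $e(E_i,-)$ vanishes on $K_0(\cA)$, the module $\Lambda$ is the quotient of $K_0(\cA)\otimes\Z_k$ by $\{y: e(K_0(\cA),y)=0\}$. So $(\Lambda,e)$ depends only on $\cA$. The matrix $(e(E_i,E_j))$ is unitriangular. Hence
$$\Lambda_X=\Lambda\oplus\bigoplus_{i=1}^a\Z_k[E_i],\qquad \det(\Lambda,e)=\det(\Lambda_X,e)\neq0.$$

As $\dim X$ is even, $S$ acts on $\Lambda_X$ as multiplication by $[\omega_X]$. This operator is unipotent, because $[\omega_X]-1$ is nilpotent in $K_0(X)$. Therefore $\theta=\frac12(1+S^{-1})$ is a unipotent automorphism of $\Lambda_X[\frac12]$. From $e(y,x)=e(S^{-1}x,y)$ we get
\begin{equation}\label{eq theta}
q(x,y)=e(\theta x,y).
\end{equation}
Thus $\det(\Lambda_X,q)=\det(\Lambda,e)$. This proves everything except the last assertion.

In characteristic zero, put
$$\Lambda^\#=\{y\in\Lambda_\Q: e(\Lambda,y)\subset\Z\},\qquad\Lambda_X^\#=\{y\in\Lambda_{X,\Q}: e(\Lambda_X,y)\subset\Z\}.$$
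By \eqref{eq theta}, the dual lattice of $\Lambda_X[\frac12]$ for $q$ is $\Lambda_X^\#[\frac12]$. We have $\Lambda^\#\subset\Lambda_X^\#$, because $e(E_i,\Lambda_\Q)=0$. The induced map
$$\Lambda^\#/\Lambda\to\Lambda_X^\#/\Lambda_X$$
is injective, as $\Lambda$ is a direct summand of $\Lambda_X$. Both groups have order $|\det(\Lambda,e)|$, so it is bijective. The discriminant form is therefore the form on $(\Lambda^\#/\Lambda)[\frac12]$ induced by the symmetrization of $e|_{\Lambda_\Q}$. This depends only on $(\Lambda,e)$.
\end{proof}

\begin{lem}\label{lem splitting}
Let
$$T(\cA)=\{y\in\HH_0(\cA): M(\ch F,y)=0\text{ for all }F\in\cA\},$$
equipped with the form $Q$. Then $[Q_{X,\alpha}]=[T(\cA)]+[\Lambda_X\otimes k]$ in $\W(k)$.
\end{lem}
\begin{proof}
Let $N\subset\HH_0(X,\alpha)$ be the span of the image of $\ch$, and put $T=\{y: M(N,y)=0\}$. Every object is isomorphic to one of the form $SE$, so Lemma \ref{lem mukai}(2) shows that also $M(T,N)=0$. Hence $T$ is contained in the orthogonal complement of $N$ for $Q_{X,\alpha}$. Both $M$ and $Q_{X,\alpha}$ are nondegenerate by Proposition \ref{prop main}, so these two spaces have the same dimension and are equal. By Lemma \ref{lem witt},
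$$[Q_{X,\alpha}]=[T]+[N].$$

The surjections from $K_0(X,\alpha)\otimes k$ to $N$ and to $\Lambda_X\otimes k$ preserve the symmetrized forms. As $\Lambda_X\otimes k$ is nondegenerate, it is the quotient of $N$ by its radical. So $[N]=[\Lambda_X\otimes k]$.

Finally, we have $\HH_0(X,\alpha)=\HH_0(\cA)\oplus\bigoplus_ik\cdot\ch(E_i)$. The functors $\hom(E_i,-)$ vanish on $\cA$, so the functionals $M(\ch E_i,-)$ vanish on $\HH_0(\cA)$ by Lemma \ref{lem mukai}(1). Since $(e(E_i,E_j))$ is unitriangular, their common kernel is exactly $\HH_0(\cA)$. It follows that $T=T(\cA)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm exceptional}}

\begin{proof}[Proof of Theorem \ref{thm exceptional}]
By \eqref{eq rank} and the additivity of Hochschild homology, the left hand side has rank $a-b$. The spaces $T(\cA)$ and $T(\cA')$ are isometric. So by Theorem \ref{thm formula} and Lemma \ref{lem splitting}, the Witt class of the left hand side is
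$$[\Lambda_X\otimes k]-[\Lambda_Y\otimes k].$$
In characteristic zero, this is $\delta\langle1\rangle$ by Lemmas \ref{lem lattice} and \ref{lem residues}. In characteristic $p$, Lemma \ref{lem lattice} shows that the forms $\Lambda_X\perp b\langle1\rangle$ and $\Lambda_Y\perp a\langle1\rangle$ over $\mathbb{F}_p$ have the same rank and determinant. They are therefore isometric, and we again obtain $\delta\langle1\rangle$.

The Witt class determines the rank modulo $2$, so $\delta\equiv a-b\pmod 2$. The right hand side of the formula is the unique element of $\GW(k)$ with rank $a-b$ and Witt class $\delta\langle1\rangle$.
\end{proof}

\section{Example: cubic fourfolds with an associated K3 surface}\label{section cubic}

\begin{nota}
Let $X\subset\PP^5$ be a smooth cubic fourfold. Its Kuznetsov component \cite{Kuznetsov} is the category $\cA_X$ defined by
$$D^b(X)=\langle\cA_X,\cO,\cO(1),\cO(2)\rangle.$$
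\end{nota}

\begin{prop}\label{prop cubic}
Suppose that $\cA_X$ is quasi-equivalent to $\Perf(Y,\beta)$, where $Y$ is a K3 surface over $k$ and $\beta\in\Br(Y)$. Then
$$\chi(X/k)=\langle-1\rangle\chi(Y/k)+3\langle1\rangle.$$
In particular, for $k=\R$ the Euler characteristics of $X(\R)$ and $Y(\R)$ add up to $3$.
\end{prop}

\subsection{Computing the signatures}

\begin{proof}[Proof of Proposition \ref{prop cubic}]
We apply Theorem \ref{thm exceptional} with $m=2$, $m'=1$, $a=3$ and $b=0$. We must show that $\delta=3$, so we may assume that $\mathrm{char}(k)=0$. The lattice $\Lambda_Y$ is identified with the image $\Lambda$ of $K_0(\cA_X)$ in $\Lambda_X$.

Let $U\subset\Lambda_{X,\Q}$ be the span of all the classes $[\cO(i)]$. It is spanned by $1,z,\dots,z^4$, where $z=1-[\cO(-1)]$. We have $e(z^i,z^j)=0$ for $i+j>4$ and $e(z^i,z^{4-i})=3(-1)^i$. So $U$ has dimension $5$, the form $e$ is nondegenerate on $U$, and $q|_U$ has signature $1$.

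As $U$ is stable under $S$, its left and right orthogonal complements for $e$ agree. Call this space $P$. Then $P\subset\Lambda_\Q$, and there are orthogonal decompositions
$$\Lambda_{X,\Q}=U\perp P,\qquad\Lambda_\Q=U'\perp P,$$
where $U'=U\cap\Lambda_\Q$ has dimension $2$.

For $j-i=-4,\dots,4$, the values of $e(\cO(i),\cO(j))$ are $6,1,0,0,1,6,21,55,120$. It follows that the classes
\begin{align*}
v_1&=[\cO(-1)]-15[\cO]+6[\cO(1)]-[\cO(2)],\\
v_2&=[\cO(3)]-19[\cO]+15[\cO(1)]-6[\cO(2)]
\end{align*}
are killed by $e(\cO(i),-)$ for $i=0,1,2$, so they lie in $U'$. Their Gram matrix for $e$ is
$$\begin{pmatrix}-18&-9\\-9&-18\end{pmatrix}.$$
This is a negative multiple of the lattice $A_2$, in agreement with \cite{AT}. So $q|_{U'}$ has signature $-2$, and $\delta=1-(-2)=3$.
\end{proof}

\subsection{Checking the answer using the blow-up formula}

In one classical case, the same formula can be obtained geometrically. Let $X$ be a general cubic fourfold containing two disjoint planes defined over $k$. The blow-up of $X$ along the two planes is also the blow-up of $\PP^2\times\PP^2$ along a K3 surface $Y$, see \cite[Section 1]{Hassett}. Blowing up a smooth centre $Z$ of codimension two adds $\langle-1\rangle\chi(Z/k)$ to the quadratic Euler characteristic \cite[Proposition 1.4]{Levine}. Hence
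$$\chi(X/k)+2\langle-1\rangle\chi(\PP^2/k)=\chi(\PP^2/k)^2+\langle-1\rangle\chi(Y/k).$$
Since $\chi(\PP^2/k)=2\langle1\rangle+\langle-1\rangle$, we have
$$\chi(\PP^2/k)^2=5\langle1\rangle+4\langle-1\rangle,\qquad2\langle-1\rangle\chi(\PP^2/k)=2\langle1\rangle+4\langle-1\rangle.$$
We find $\chi(X/k)=\langle-1\rangle\chi(Y/k)+3\langle1\rangle$, as in Proposition \ref{prop cubic}.

\phantomsection
\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{Abuaf} R. Abuaf, \emph{Hirzebruch signature theorem on Hochschild homology, with applications to derived invariance of Hodge numbers}, arXiv:2609.08917.

\bibitem{Abuaf2} R. Abuaf, \emph{Derived invariance of holomorphic two-forms and homological motives of stably holomorphically symplectic varieties}, arXiv:2611.11708.

\bibitem{AB} N. Addington and D. Bragg, \emph{Hodge numbers are not derived invariants in positive characteristic}, Math. Ann. 387 (2023).

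\bibitem{AT} N. Addington and R. Thomas, \emph{Hodge theory and derived categories of cubic fourfolds}, Duke Math. J. 163 (2014).

\bibitem{ABM} B. Antieau, B. Bhatt and A. Mathew, \emph{Counterexamples to Hochschild--Kostant--Rosenberg in characteristic $p$}, Forum Math. Sigma 9 (2021).

\bibitem{ABOWZ} N. Arcila-Maya, C. Bethea, M. Opie, K. Wickelgren and I. Zakharevich, \emph{Compactly supported $\mathbb{A}^1$-Euler characteristic and the Hochschild complex}, arXiv:2003.09457.

\bibitem{BH} T. Bachmann and M. Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).

\bibitem{BW} T. Bachmann and K. Wickelgren, \emph{Euler classes: six-functors formalism, dualities, integrality and linear subspaces of complete intersections}, J. Inst. Math. Jussieu 22 (2023).

\bibitem{Caldararu} A. C\u{a}ld\u{a}raru, \emph{The Mukai pairing, I: the Hochschild structure}, arXiv:math/0308079.

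\bibitem{CNS} A. Canonaco, A. Neeman and P. Stellari, \emph{Uniqueness of enhancements for derived and geometric categories}, Forum Math. Sigma 10 (2022).

\bibitem{CW} G. Corti\~nas and C. Weibel, \emph{Homology of Azumaya algebras}, Proc. Amer. Math. Soc. 121 (1994).

\bibitem{Dugger} D. Dugger, \emph{Multiplicative structures on homotopy spectral sequences I, II}, preprints, 2003.

\bibitem{Hassett} B. Hassett, \emph{Cubic fourfolds, K3 surfaces, and rationality questions}, in: Rationality problems in algebraic geometry, Lecture Notes in Math. 2172, Springer, 2016.

\bibitem{Keller1} B. Keller, \emph{On the cyclic homology of exact categories}, J. Pure Appl. Algebra 136 (1999).

\bibitem{Keller2} B. Keller, \emph{On the cyclic homology of ringed spaces and schemes}, Doc. Math. 3 (1998).

\bibitem{Konovalov} A. Konovalov, \emph{Du Bois cohomology of noncommutative spaces and the Hodge numbers invariance conjecture for singular varieties}, arXiv:2611.01508.

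\bibitem{Kuznetsov} A. Kuznetsov, \emph{Derived categories of cubic fourfolds}, in: Cohomological and geometric approaches to rationality problems, Progr. Math. 282, Birkh\"auser, 2010.

\bibitem{Levine} M. Levine, \emph{Aspects of enumerative geometry with quadratic forms}, Doc. Math. 25 (2020).

\bibitem{LPS} M. Levine, S. Pepin Lehalleur and V. Srinivas, \emph{Euler characteristics of homogeneous and weighted-homogeneous hypersurfaces}, Adv. Math. 441 (2024).

\bibitem{LR} M. Levine and A. Raksit, \emph{Motivic Gau\ss--Bonnet formulas}, Algebra Number Theory 14 (2020).

\bibitem{Loday} J.-L. Loday, \emph{Cyclic homology}, Grundlehren Math. Wiss. 301, Springer, 1992.

\bibitem{PP} J. Pajwani and A. P\'al, \emph{An arithmetic Yau--Zaslow formula}, arXiv:2210.15788.

\bibitem{Scharlau} W. Scharlau, \emph{Quadratic and Hermitian forms}, Grundlehren Math. Wiss. 270, Springer, 1985.

\bibitem{Shklyarov} D. Shklyarov, \emph{Hirzebruch--Riemann--Roch-type formula for DG algebras}, Proc. London Math. Soc. 106 (2013).

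\bibitem{TT} R. W. Thomason and T. Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, in: The Grothendieck Festschrift III, Progr. Math. 88, Birkh\"auser, 1990.

\bibitem{Viergever} A. M. Viergever, \emph{The quadratic Euler characteristic of a smooth projective same-degree complete intersection}, arXiv preprint, 2023.

\end{thebibliography}

\end{document}
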